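\documentclass[12pt]{article}
\usepackage[a4paper,margin=0.92in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\gr}{\mathfrak g_D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Synthesis-Cost Analysis of the Linear Sampling Method and Its Calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
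\maketitle

\begin{abstract}
We prove that the linear sampling method, implemented with Tikhonov regularization and Morozov's discrepancy principle, converges for noisy data even when the far-field operator is not normal. The analysis covers Lipschitz sound-soft and impedance obstacles and penetrable media in two and three dimensions, and it allows absorption and a limited aperture. Its basis is a comparison between two regularized synthesis costs. We also calibrate the classical indicator, the norm of the density $g_z^\delta$ computed at noise level $\delta$. Inside the scatterer, $\delta\norm{g_z^\delta}^2$ tends to zero. Outside a planar scatterer with any number of components, its logarithm is asymptotic to the exterior Green function times $\log(1/\delta)/\log\log(1/\delta)$. The cutoff $\norm{g_z^\delta}\le\delta^{-1/2}$ therefore recovers the scatterer in the Hausdorff metric. In three dimensions the same cutoff converges when it is imposed over a range of discrepancy levels. Finally, we show that Kirsch's $(F^*F)^{1/4}$ test remains exact for absorbing obstacles and limited apertures.
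\end{abstract}

\section{Introduction}

Sampling methods locate a scatterer by testing points one at a time, without a forward solver and without knowledge of the boundary condition. The earliest is the linear sampling method (LSM) of Colton and Kirsch \cite{CK96}. For each point $z$ it solves the far-field equation $Fg=\phi_z$ approximately, where $F$ is the far-field operator and $\phi_z(\hat x)=e^{-ik\hat x\cdot z}$. The point is assigned to the scatterer $D$ if $\norm g$ lies below a cutoff. The standard implementation uses Tikhonov regularization with Morozov's discrepancy principle \cite{CPP97}, and it remains in use \cite{CHM26}.

The classical theory leaves two gaps \cite{CCH16}. It shows that for $z\in D$ \emph{some} approximate solutions have convergent Herglotz waves, but not that the computed ones do. It also supplies no cutoff, and $\norm g$ typically diverges on both sides of the boundary as the noise tends to zero. Work on these questions has taken two routes.

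The first route starts from Kirsch's range test for $(F^*F)^{1/4}$, whose proof requires $F$ to be normal \cite{Kirsch98}. Arens deduced convergence of the Tikhonov solutions from this test \cite{Arens04}. Arens and Lechleiter treated noisy data, exterior points and other problems that admit a square-root characterization \cite{AL09,AL15}; see also \cite{AM23}. Hanke studied the growth of $\norm g$ in situations where the factorization method is known to work, and proposed calibration of the standard implementation as a further goal \cite{Hanke08}. Normality is generally lost when the scatterer absorbs energy or the aperture is limited.

The second route changes the algorithm. One either replaces $F$ by the positive operator $F_\#$ \cite{KG08,Harris23} or changes the penalty, as in the generalized LSM of Audibert and Haddar \cite{AH14}. For the $F_\#$ method, Pelekanos and Leem recently obtained convergent threshold rules, a capacity law for the spectrum of connected analytic obstacles, and sharp exterior growth rates for the disk \cite{PL26}. These results do not describe the densities that the original method computes.

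We use the regularized $Q$-statistic of Zhang and Zhang \cite{ZZ26},
\[
 Q_\tau(z,\Sigma)=\ip{\phi_z}{(\Sigma+\tau I)^{-1}\phi_z}.
\]
They interpret it as a minimal synthesis cost and control noise by an operator-order comparison. They then evaluate a correlation-free reference cost through Fourier--Bessel cutoffs and conformal geometry, which yields a resolution law near analytic boundaries. They note that $Q_\tau(z,FF^*)$ is the minimal value of the Tikhonov functional, but do not study convergence of the LSM. We apply the order comparison between this cost and a reference cost at \emph{different} regularization levels, $t^2$ and $t$. The comparison needs only a G\aa rding inequality, and it takes the place of the spectral theorem for $F$.

We obtain four results.
\begin{enumerate}[label=(\roman*)]
\item The Herglotz waves of the Tikhonov--Morozov densities converge if $z\in D$ and blow up otherwise. The convergence is quasi-optimal and uniform over the noise, and $F$ need not be normal (Theorem~\ref{thm:lsm}).
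\item In two and three dimensions, the norms of these densities over a range of discrepancy levels give a convergent reconstruction with an explicit cutoff (Theorem~\ref{thm:sweep}).
\item In the plane, the single level $\delta$ suffices. The set $\{z:\norm{g_z^\delta}\le\delta^{-1/2}\}$ converges to the scatterer, and outside it
\[
 \frac{\log\log(1/\delta)}{\log(1/\delta)}\,
 \log\bigl(\delta\norm{g_z^\delta}^2\bigr)\longrightarrow\gr(z),
\]
where $\gr$ is the Green function with pole at infinity (Theorem~\ref{thm:plane}).
\item For obstacles, Kirsch's range test holds without normality (Theorem~\ref{thm:range}).
\end{enumerate}

Section~\ref{sec:form} sets up the scattering models and the two problems. Section~\ref{sec:conv} compares the costs and derives (i)--(iii). Section~\ref{sec:range} proves (iv), and Section~\ref{sec:concl} records what remains open. Appendices~\ref{app:growth} and~\ref{app:plane} contain the general exterior estimate and the sharp planar asymptotics of the reference cost.

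\section{Mathematical Formulation}\label{sec:form}

This section describes the scatterers, recalls the factorization of the far-field operator, and states the algorithm to be analyzed.

\subsection{Scattering models}

Let $D\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz open set with connected exterior, boundary $\Gamma$ and outward normal $\nu$. It may have several components. Fix $k>0$, and let $\Phi_z$ be the outgoing fundamental solution with pole $z$. Far fields are normalized so that $\Phi_z$ has far field $\phi_z$. An incident field $v$ produces a radiating scattered field $u=u[v]$ in one of three ways.
\begin{itemize}
\item[(D)] \emph{Sound-soft obstacle:} $\Delta u+k^2u=0$ outside $\overline D$ and $u=-v$ on $\Gamma$.
\item[(I)] \emph{Impedance obstacle:} $\Delta u+k^2u=0$ outside $\overline D$ and $(\partial_\nu+\lambda)(u+v)=0$ on $\Gamma$, where $\lambda\in L^\infty(\Gamma)$ and $\im\lambda\ge0$.
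\item[(M)] \emph{Penetrable medium:} $\Delta u+k^2(1+q)u=-k^2qv$ in $\mathbb R^d$, where $q\in L^\infty$ vanishes outside $D$ and $\im q\ge0$. We assume that $\re(\overline\gamma q)\ge c>0$ in $D$ near $\Gamma$, for some constant $\gamma$ with $|\gamma|=1$.
\end{itemize}
Let $X$ be the Hilbert space of solutions of $\Delta v+k^2v=0$ in $D$ that belong to $H^1(D)$ in cases (D) and (I), and to $L^2(D)$ in case (M). The map $v\mapsto u[v]$ is bounded from $X$ to $H^1(B_\rho\setminus\overline D)$ for every large ball $B_\rho$, and to $H^2(B_\rho)$ in case (M) \cite{CCH16,KG08}.

The incident and observation directions range over the same nonempty open set $\Omega\subset\mathbb S^{d-1}$. Put $Y=L^2(\Omega)$ and define
\[
 v_f(x)=\int_\Omega e^{ikx\cdot\theta}f(\theta)\,ds(\theta),\qquad
 \HH f=v_f|_D,\qquad Gv=u[v]^\infty|_\Omega,\qquad F=G\HH .
\]
Thus $F:Y\to Y$ is the far-field operator, and $v_f(z)=\ip f{\phi_z}$.

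We assume throughout the usual \textbf{nonresonance condition} that $G$ is injective. By analyticity of far fields and Rellich's lemma, this says that $k^2$ is not an interior Dirichlet, impedance or transmission eigenvalue, respectively. Constants $c,C>0$ may depend on the scatterer, $k$, $\Omega$ and fixed compact sets. They never depend on the noise or on regularization parameters.

\subsection{Factorization of the far-field operator}

The following facts are standard \cite{KG08,CCH16}. We include a proof adapted to our spaces. The Schatten classes are denoted by $\mathfrak S_p$.

\begin{proposition}\label{prop:fact}
The operator $\HH$ is injective with dense range, and $G=\gamma\HH^*T$, where $|\gamma|=1$ and $T$ is invertible on $X$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $T=T_0+K$ with $\re T_0\ge cI$ and $K$ compact. In cases \textup{(D)} and \textup{(I)}, $T_0$ is self-adjoint and $K\in\mathfrak S_p$ for some $1<p<\infty$.
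\item For every $v\in X$,
\begin{equation}\label{eq:garding}
 c\norm v^2\le|\ip{Tv}v|+C\min\{\norm{\HH^*Tv}^2,\norm{\HH^*T^*v}^2\}.
\end{equation}
\item $\phi_z\in\Ran G$ if and only if $z\in D$. The solution $V_z$ of $GV_z=\phi_z$ depends continuously on $z\in D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $u=u[v]$ and $u'=u[v']$. For obstacles, Green's representation of the far field gives $\ip{Gv}f=\mathfrak t(v,\HH f)$, where
$\mathfrak t(v,v')=\int_\Gamma(u\,\partial_\nu\overline{v'}-\partial_\nu u\,\overline{v'})\,ds$.
Inserting the boundary conditions yields
\begin{align*}
 -\mathfrak t(v,v')&=\int_\Gamma(v\,\partial_\nu\overline{v'}-\partial_\nu u\,\overline{u'})\,ds
 &&\text{in case (D)},\\
 \mathfrak t(v,v')&=\int_\Gamma(\partial_\nu v\,\overline{v'}-u\,\partial_\nu\overline{u'})\,ds
 +\int_\Gamma\bigl(\lambda(u+v)\overline{v'}-u\,\overline{\lambda(u'+v')}\bigr)ds
 &&\text{in case (I)}.
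\end{align*}
By Green's first identity, each right-hand side equals
\[
 \ip{T_0v}{v'}:=\ip v{v'}_{H^1(D)}+\ip u{u'}_{H^1(B_\rho\setminus\overline D)}
\]
plus terms in which one factor is measured in $L^2$ of $D$, $B_\rho\setminus\overline D$, $\Gamma$ or $\partial B_\rho$. These terms factor through the embedding $H^1\subset H^{3/4}$, which lies in $\mathfrak S_p$ for $p>4d$. This proves (i) with $\gamma=-1$ and $\gamma=1$, respectively.

In case (M), $\mathfrak t(v,v')=k^2\int_Dq(v+u)\overline{v'}\,dx$. The map $v\mapsto u\in L^2(D)$ is compact, and so is restriction from $X$ to a compact subset of $D$. The assumption on $q$ therefore gives (i).

In all cases $T$ is Fredholm of index zero. Since $G$ is injective, $T$ is invertible and $\HH^*$ is injective. A Herglotz wave that vanishes on $D$ has zero density, so $\HH$ is injective.

If $B$ is bounded and injective, weak compactness gives $\norm{Kv}\le\eps\norm v+C_\eps\norm{Bv}$ for every $\eps>0$. Taking $B=\HH^*T$ and $B=\HH^*T^*$ proves (ii).

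For $z\in D$, interior estimates give $v(z)=\ip v{e_z}$ with $e_z\in X$ continuous in $z$. Then $\phi_z=\HH^*e_z$, and $V_z=\overline\gamma T^{-1}e_z$. Conversely, suppose that $Gv=\phi_z$ with $z\notin D$. Analyticity and Rellich's lemma give $u[v]=\Phi_z$ outside $\overline D\cup\{z\}$. This is impossible because $\nabla\Phi_z$ is not square integrable on any cone with vertex $z$.
\end{proof}

\subsection{The linear sampling method}

The data are a bounded operator $F^\delta$ with $\norm{F^\delta-F}\le\delta$. We assume that $F^\delta$ has dense range; Remark~\ref{rem:apriori} covers other data. For $\alpha>0$, let $g_\alpha$ minimize $\alpha\norm g^2+\norm{F^\delta g-\phi_z}^2$. Given a discrepancy level $t\in(0,1]$ with $t\ge\delta$, Morozov's principle selects $\alpha$ by
\begin{equation}\label{eq:morozov}
 \norm{F^\delta g_\alpha-\phi_z}=t\norm{g_\alpha}.
\end{equation}
The difference of the two sides is continuous and increasing in $\alpha$. It is negative for small $\alpha$ and positive for large $\alpha$, so there is a unique root. We denote the resulting density by $g_z^t$. The algorithm of \cite{CPP97} takes $t=\delta$.

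\begin{problem}[Convergence]\label{prob:conv}
Without assuming that $F$ is normal, decide whether $\HH g_z^\delta\to V_z$ for $z\in D$ as $\delta\downarrow0$.
\end{problem}

\begin{problem}[Calibration]\label{prob:cal}
Find a cutoff, depending only on $\delta$, for which the sublevel sets of $z\mapsto\norm{g_z^\delta}$ converge to the scatterer.
\end{problem}

All limits below are uniform over the admissible data $F^\delta$.

\section{Convergence Analysis via the \texorpdfstring{$Q$}{Q}-Statistic}\label{sec:conv}

We first identify the LSM indicator with a synthesis cost and compare that cost with a reference cost. The comparison solves Problem~\ref{prob:conv}. It also reduces Problem~\ref{prob:cal} to the growth of the reference cost outside the scatterer.

\subsection{Two synthesis costs}

For a bounded operator $B$ into $Y$ and $\tau>0$, we use the primal and dual variational formulas of \cite[Section~3.1 and Appendix~C]{ZZ26}:
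\begin{equation}\label{eq:var}
 \ip\phi{(BB^*+\tau I)^{-1}\phi}
 =\min_v\bigl\{\norm v^2+\tau^{-1}\norm{Bv-\phi}^2\bigr\}
 =\sup_{f\ne0}\frac{|\ip f\phi|^2}{\norm{B^*f}^2+\tau\norm f^2}.
\end{equation}
They follow from the normal equation and the Cauchy--Schwarz inequality.

\begin{definition}
For $\phi\in Y$ and $t>0$, put $\JJ_t(g)=t\norm g^2+t^{-1}\norm{Fg-\phi}^2$. The \emph{data cost} and the \emph{reference cost} are
\begin{align*}
 \MM_t(\phi)&=t\ip\phi{(FF^*+t^2I)^{-1}\phi}=\min_{g\in Y}\JJ_t(g),\\
 \QQ_t(\phi)&=\ip\phi{(GG^*+tI)^{-1}\phi}
 =\min_{v\in X}\bigl\{\norm v^2+t^{-1}\norm{Gv-\phi}^2\bigr\}.
\end{align*}
For $\phi=\phi_z$ we write $\MM_t(z)$ and $\QQ_t(z)$.
\end{definition}

The reference cost plays the role of the correlation-free statistic in \cite{ZZ26}. It increases as $t$ decreases, and for $t\le1$ it satisfies
\begin{equation}\label{eq:trivial}
 c\norm\phi^2\le\QQ_t(\phi)\le t^{-1}\norm\phi^2 .
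\end{equation}
The data cost is in general not monotone. The next lemma shows that it is the quantity measured by the LSM.

\begin{lemma}[The Morozov indicator is a synthesis cost]\label{lem:morozov}
For $\phi=\phi_z$ and $\delta\le t\le1$,
\[
 \tfrac16\MM_t(z)\le t\norm{g_z^t}^2\le3\MM_t(z),\qquad
 \JJ_t(g_z^t)\le6t\norm{g_z^t}^2 .
\]
\end{lemma}

\begin{proof}
Define $\JJ_t^\delta$ with $F^\delta$ in place of $F$. Since $\delta\le t$, we have $\JJ_t\le3\JJ_t^\delta$ and $\JJ_t^\delta\le3\JJ_t$. Let $g=g_z^t$. By \eqref{eq:morozov}, both terms of $\JJ_t^\delta(g)$ equal $t\norm g^2$. Hence $\MM_t(z)\le\JJ_t(g)\le6t\norm g^2$.

Let $g_0$ minimize $\JJ_t$. The density $g$ minimizes a positive combination of the two terms of $\JJ_t^\delta$, so at least one of them is no larger at $g$ than at $g_0$. Thus $t\norm g^2\le\JJ_t^\delta(g_0)\le3\MM_t(z)$.
\end{proof}

\begin{theorem}[Cost comparison]\label{thm:compare}
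For all $\phi\in Y$ and $0<s\le t\le1$,
\begin{align}
 \MM_t(\phi)&\le C\QQ_t(\phi),\label{eq:upper}\\
 \QQ_s(\phi)&\le C\QQ_t(\phi)+\frac ts\,\MM_t(\phi).\label{eq:lower}
\end{align}
Moreover, every $g\in Y$ satisfies
\begin{equation}\label{eq:energy}
 c\norm{\HH g}^2\le|\ip g\phi|+\JJ_t(g)+\norm\phi^2\le C\bigl(\QQ_t(\phi)+\JJ_t(g)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Apply \eqref{eq:garding} to $v=\HH f$ and use $F^*=\overline\gamma\HH^*T^*\HH$. This gives
\[
 \norm{G^*f}^2\le C\norm{\HH f}^2\le C\norm{F^*f}\norm f
 \le C\bigl(t^{-1}\norm{F^*f}^2+t\norm f^2\bigr).
\]
In particular $F^*$ is injective, and
\[
 GG^*+tI\le Ct^{-1}(FF^*+t^2I).
\]
Taking inverses proves \eqref{eq:upper}.

Put $r=Fg-\phi$. Then $|\ip rg|\le\JJ_t(g)$ and $\norm r^2\le\JJ_t(g)$. By \eqref{eq:garding},
\[
 c\norm{\HH g}^2\le|\ip{\phi+r}g|+C\norm{\phi+r}^2,
\]
which gives the first inequality in \eqref{eq:energy}. The dual formula in \eqref{eq:var} gives, for every $\eps>0$,
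\[
 |\ip g\phi|\le\eps\bigl(\norm{\HH g}^2+t\norm g^2\bigr)+C_\eps\QQ_t(\phi).
\]
Insert the first inequality, choose $\eps$ small and use \eqref{eq:trivial}. This proves the second.

Finally, the trial field $v=\HH g$ shows that
\begin{equation}\label{eq:trial}
 \QQ_s(\phi)\le\norm{\HH g}^2+\frac ts\,\JJ_t(g).
\end{equation}
For the minimizer of $\JJ_t$, \eqref{eq:upper} and \eqref{eq:energy} give $\norm{\HH g}^2\le C\QQ_t(\phi)$. Hence \eqref{eq:lower} holds.
\end{proof}

\subsection{Convergence of the Tikhonov--Morozov densities}

For $z\in D$, define
\[
 \kappa_t(z)=\min_{f\in Y}\bigl\{\norm{\HH f-V_z}^2+t\norm f^2\bigr\}.
\]
This is the error functional one would minimize if $D$ and $V_z$ were known. Since $\HH$ has dense range, $\kappa_t(z)$ decreases to zero as $t\downarrow0$. By Dini's theorem the convergence is uniform on compact subsets of $D$.

\begin{theorem}[Convergence of the linear sampling method]\label{thm:lsm}
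Let $\delta\le t\le1$ and $g=g_z^t$.
\begin{enumerate}[label=(\roman*)]
\item If $z\in D$, then
\[
 \norm{\HH g-V_z}^2+t\norm g^2\le C\kappa_t(z).
\]
In particular, $\HH g_z^\delta\to V_z$ and $\delta\norm{g_z^\delta}^2\to0$ locally uniformly in $D$.
\item If $z\notin D$, then $\norm{\HH g}\to\infty$ as $t\downarrow0$.
\item Uniformly for $z\in\mathbb R^d$,
\[
 c\,\QQ_t(z)\le1+|v_g(z)|+t\norm g^2\le C\QQ_t(z).
\]
As $t\downarrow0$, this computable quantity stays bounded if $z\in D$ and tends to infinity otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $f$ attain $\kappa=\kappa_t(z)$, and write $\phi_z=Ff+G(V_z-\HH f)$. We have $\MM_t(Ff)\le t\norm f^2$, while \eqref{eq:upper} gives $\MM_t(Gv)\le C\norm v^2$ for all $v\in X$. Since $\MM_t^{1/2}$ is a norm, $\MM_t(z)\le C\kappa$. Lemma~\ref{lem:morozov} yields $\JJ_t(g)\le C\kappa$.

Put $e=\HH g-V_z$ and $r=Ge=Fg-\phi_z$. Then $\norm r^2\le Ct\kappa$ and $\norm{g-f}^2\le C\kappa/t$. Therefore
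\[
 |\ip{Te}e|=\bigl|\overline\gamma\ip r{g-f}+\ip{Te}{\HH f-V_z}\bigr|
 \le C\kappa+C\sqrt\kappa\,\norm e .
\]
Now \eqref{eq:garding} gives $\norm e^2\le C\kappa$.

(ii) Lemma~\ref{lem:morozov} and \eqref{eq:upper} give $\norm{Fg-\phi_z}^2\le Ct\QQ_t(z)$. This tends to zero because $GG^*$ is injective. If $\HH g$ were bounded along a sequence $t\downarrow0$, a weak limit $v$ would satisfy $Gv=\phi_z$. This contradicts Proposition~\ref{prop:fact}(iii).

(iii) The upper bound follows from Lemma~\ref{lem:morozov}, \eqref{eq:upper} and \eqref{eq:energy}. For the lower bound, take $s=t$ in \eqref{eq:trial} and use the first inequality of \eqref{eq:energy} together with $\JJ_t(g)\le6t\norm g^2$. By monotone convergence, $\QQ_t(z)$ has a finite limit exactly when $\phi_z\in\Ran(GG^*)^{1/2}=\Ran G$.
\end{proof}

The indicator in (iii) is akin to those of \cite{AL09,AH14}. Here it is evaluated on the density of the unmodified algorithm.

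\begin{remark}[An a priori parameter choice]\label{rem:apriori}
Let $F^\delta$ be arbitrary, possibly of finite rank, and take $\alpha=t^2\ge\delta^2$. Then $g_\alpha$ minimizes $\JJ_t^\delta$, so $\frac13\MM_t(z)\le\JJ_t^\delta(g_\alpha)\le3\MM_t(z)$ and $\JJ_t(g_\alpha)\le3\JJ_t^\delta(g_\alpha)$. These bounds can replace Lemma~\ref{lem:morozov}. Hence Theorems~\ref{thm:lsm}, \ref{thm:sweep} and~\ref{thm:plane} hold for this choice, with $\JJ_t^\delta(g_\alpha)$ in place of $t\norm{g_z^t}^2$.
\end{remark}

\subsection{Calibration over a range of discrepancy levels}

We turn to the indicator that uses only the norm of the density. Fix a compact sampling region $Z\supset\overline D$, and for small $t$ put
\[
 L_t=\log(1/t),\qquad \ell_t=L_t/\log L_t .
\]
The following estimate is proved in Appendix~\ref{app:growth}.

\begin{lemma}[Exterior growth]\label{lem:growth}
For every compact $\KK\subset\mathbb R^d\setminus\overline D$ there is $c>0$ such that $\QQ_t(z)\ge e^{c\ell_t}$ for all $z\in\KK$ and all small $t$.
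\end{lemma}

\begin{theorem}[A convergent cutoff in two and three dimensions]\label{thm:sweep}
Let $I_\delta(z)=\sup\{t\norm{g_z^t}^2:\delta\le t\le1/L_\delta\}$. As $\delta\downarrow0$, $I_\delta\to0$ locally uniformly in $D$. On each compact subset of $\mathbb R^d\setminus\overline D$ we have $I_\delta\ge e^{c\ell_\delta}$ for small $\delta$. Consequently, $\{z\in Z:I_\delta(z)\le1\}$ converges to $\overline D$ in the Hausdorff metric.
\end{theorem}

\begin{proof}
In $D$, Theorem~\ref{thm:lsm}(i) gives $I_\delta\le C\kappa_{1/L_\delta}$. For exterior points, pass from $1/L_\delta$ to $\delta$ in $\lceil\sqrt{L_\delta}\rceil$ geometric steps. Each step has ratio at most $e^{\sqrt{L_\delta}}$. Apply \eqref{eq:lower} at every step, with $\MM_t\le6I_\delta$ and $\QQ_{1/L_\delta}\le CL_\delta$. This gives
\[
 \QQ_\delta(z)\le e^{C\sqrt{L_\delta}}\bigl(1+I_\delta(z)\bigr).
\]
Since $\sqrt{L_\delta}=o(\ell_\delta)$, Lemma~\ref{lem:growth} proves the lower bound. Thus the sublevel set eventually contains any given compact subset of $D$ and lies in any given neighborhood of $\overline D$.
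\end{proof}

\subsection{Sharp asymptotics and the single-level cutoff in the plane}

To bound $\MM_t$ from below at \emph{every} small $t$ by means of \eqref{eq:lower}, we must exclude long intervals on which $\QQ_t$ is nearly constant. A leading-order formula for $\log\QQ_t$ does not suffice. We need a relative error of order $o(1/\log L_t)$.

Let $d=2$, and let $\Omega$ be the full circle or a finite union of arcs. Denote by $c_D$ and $c_\Omega$ the logarithmic capacities of $\overline D$ and $\overline\Omega$. Let $\gr$ be the Green function of $\mathbb C\setminus\overline D$ with pole at infinity, extended by zero to $\overline D$. It is positive and harmonic outside $\overline D$, and
\begin{equation}\label{eq:green}
 \gr(x)=\log(|x|/c_D)+O(1/|x|),\qquad|x|\to\infty .
\end{equation}
Define the effective angular order $n_t$ by
\[
 b_n=n!\Bigl(\frac2{kc_Dc_\Omega^2}\Bigr)^n,\qquad
 n_t=\max\{n:tb_n^2\le1\}.
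\]
Stirling's formula gives $2n_t\sim\ell_t$.

\begin{proposition}[Reference cost outside a planar scatterer]\label{prop:plane}
Locally uniformly for $z\in\mathbb R^2\setminus\overline D$,
\[
 \log\QQ_t(z)=2n_t\,\gr(z)+o(n_t/\log n_t),\qquad t\downarrow0 .
\]
\end{proposition}

The proof occupies Appendix~\ref{app:plane}.

\begin{theorem}[Calibration of the planar linear sampling method]\label{thm:plane}
Let $d=2$, and let $\Omega$ be the full circle or a finite union of arcs. In each of the cases \textup{(D)}, \textup{(I)} and \textup{(M)},
\begin{equation}\label{eq:main}
 \frac{\log\log(1/\delta)}{\log(1/\delta)}\,
 \log\bigl(\delta\norm{g_z^\delta}^2\bigr)\longrightarrow\gr(z),
 \qquad\delta\downarrow0,
\end{equation}
locally uniformly in $\mathbb R^2\setminus\overline D$. For every fixed $a>0$, the set
\[
 \{z\in Z:\norm{g_z^\delta}\le a\,\delta^{-1/2}\}
\]
converges to $\overline D$ in the Hausdorff metric.
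\end{theorem}

\begin{proof}
Fix a compact set $\KK\subset\mathbb R^2\setminus\overline D$ and $\eps>0$. Put $n=n_\delta$ and $s=\delta e^{-\eps n}$. Since $\log(b_{j+1}/b_j)=\log j+O(1)$, we have $n_s-n\sim\eps n/(2\log n)$. As $\min_\KK\gr>0$, Proposition~\ref{prop:plane} shows that $\QQ_s/\QQ_\delta\to\infty$ uniformly on $\KK$. Theorem~\ref{thm:compare} then gives, for small $\delta$,
\[
 e^{-\eps n}\QQ_\delta(z)\le\frac s\delta\bigl(\QQ_s(z)-C\QQ_\delta(z)\bigr)
 \le\MM_\delta(z)\le C\QQ_\delta(z).
\]
Since $\eps$ is arbitrary, $\log\MM_\delta(z)=2n\gr(z)+o(n)$. Lemma~\ref{lem:morozov} and $2n\sim\ell_\delta$ yield \eqref{eq:main}. Thus $\delta\norm{g_z^\delta}^2$ tends to infinity locally uniformly outside $\overline D$. By Theorem~\ref{thm:lsm}(i), it tends to zero locally uniformly in $D$. The convergence of the sets follows.
\end{proof}

\begin{remark}[Shape of the image]
The limit \eqref{eq:main} does not depend on the material, the wavenumber or the aperture. On a logarithmic scale, the exterior LSM image is asymptotically an electrostatic potential of the scatterer. A cutoff $\delta^{-p}$ with $p>1/2$ eventually accepts every exterior point, so the exponent $1/2$ cannot be increased.
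\end{remark}

\section{The Range Test without Normality}\label{sec:range}

Integrating the data cost over all levels gives Kirsch's Picard series. Since $\int_0^\infty(\sigma^2+t^2)^{-1}dt=\pi/(2\sigma)$, the spectral theorem for $FF^*$ yields
\begin{equation}\label{eq:picard}
 \int_0^\infty\MM_t(\phi)\,\frac{dt}t=\frac\pi2\norm{(FF^*)^{-1/4}\phi}^2 ,
\end{equation}
where both sides are infinite if $\phi\notin\Ran(FF^*)^{1/4}$. This section identifies that range for obstacles.

The question is an instance of Kato's square root problem, whose answer is negative for general sectorial forms \cite{McIntosh72}. We use the Schatten property in Proposition~\ref{prop:fact}(i) and the triangular factorization technique of Gohberg and Krein. Its basis is Matsaev's theorem \cite[Chapter~III]{GK70}: for mutually orthogonal projections $P_j$ and $1<p<\infty$, the truncation $\mathcal PK=\sum_{i<j}P_iKP_j$ is bounded on $\mathfrak S_p$, with a bound that depends only on $p$.

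\begin{theorem}[Range identity]\label{thm:range}
In cases \textup{(D)} and \textup{(I)}, for $d\in\{2,3\}$ and every aperture $\Omega$,
\[
 \Ran(FF^*)^{1/4}=\Ran(F^*F)^{1/4}=\Ran G .
\]
In particular, for exact data,
\[
 z\in D\iff\phi_z\in\Ran(F^*F)^{1/4}\iff\int_0^1\norm{g_z^t}^2\,dt<\infty .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: normalization.} Write $T_0^{1/2}\HH=UA$ in polar form. Here $U:Y\to X$ is unitary, and $A$ is positive and injective. Then $\Ran A=\Ran G$ and $F=\gamma A(I+K_0)A$, where $K_0\in\mathfrak S_p$ and $I+K_0$ is invertible. For $\eps>0$, let $P_0$ be the spectral projection of $A$ for $(\eps/2,\infty)$. For $j\ge1$, let $P_j$ be the one for $(2^{-j-1}\eps,2^{-j}\eps]$. Call an operator $S$ \emph{lower triangular} if $P_iSP_j=0$ for $i<j$, and \emph{upper triangular} if $S^*$ is lower triangular.

\emph{Step 2: triangular factorization.} As $\eps\downarrow0$, we have $P_0\to I$ strongly, and so $P_0K_0P_0\to K_0$ in $\mathfrak S_p$. For small $\eps$ the block diagonal operator $T_1=I+P_0K_0P_0$ therefore has a uniformly bounded inverse. Thus $I+K_0=T_1(I+K_1)$, where $\norm{K_1}_{\mathfrak S_p}$ is as small as we wish. By Matsaev's theorem, the equation
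\[
 N_+=-\mathcal P(K_1+K_1N_+)
\]
has a small solution in $\mathfrak S_p$, obtained by contraction. It satisfies $\mathcal PN_+=N_+$. Hence $N_-=K_1+N_++K_1N_+$ is small and lower triangular, and $(I+K_1)(I+N_+)=I+N_-$. We obtain
\[
 I+K_0=T_-T_+,\qquad T_-=T_1(I+N_-),\qquad T_+=(I+N_+)^{-1}.
\]
By the Neumann series, $T_-^{\pm1}$ are lower triangular and $T_+^{\pm1}$ are upper triangular.

\emph{Step 3: moving the factors past $A$.} Put $A_0=\sum_j2^{-j}P_j$. For a bounded lower triangular $S$, the operators $S_l=\sum_jP_{j+l}SP_j$ satisfy $\norm{S_l}\le\norm S$, and
\[
 A_0S=\Bigl(\sum_{l\ge0}2^{-l}S_l\Bigr)A_0 .
\]
Since $A=EA_0$ with $E$ bounded and invertible, there is a bounded $\widetilde S$ with $AS=\widetilde SA$. Apply this to $T_-$ and $T_-^{-1}$. As $A$ has dense range, $AT_-=S_-A$ with $S_-$ invertible. Taking adjoints gives in the same way $T_+A=AS_+$ with $S_+$ invertible. Therefore
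\[
 F=\gamma S_-A^2S_+,\qquad S_-\Ran A=\Ran A .
\]

\emph{Step 4: comparison of costs.} By the minimum formula, $\MM_t(\phi)$ is comparable, uniformly in $t>0$, to the data cost of $S_-^{-1}\phi$ for the operator $A^2$. By \eqref{eq:picard}, $\phi\in\Ran(FF^*)^{1/4}$ if and only if $S_-^{-1}\phi\in\Ran A$, that is, $\phi\in\Ran A$. The same argument applies to $F^*=\overline\gamma A(I+K_0^*)A$. The last assertion follows from Proposition~\ref{prop:fact}(iii), Lemma~\ref{lem:morozov} and \eqref{eq:picard}, since the integral over $t\ge1$ is always finite.
\end{proof}

\section{Conclusion}\label{sec:concl}

The Morozov indicator is a synthesis cost up to absolute constants, and a G\aa rding inequality compares this cost with a reference cost. This solves Problem~\ref{prob:conv} in two and three dimensions without normality. In the plane, sharp asymptotics of the reference cost also solve Problem~\ref{prob:cal}, with the cutoff $\delta^{-1/2}$.

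In three dimensions our answer to Problem~\ref{prob:cal} uses a range of discrepancy levels. We have not proved that $\delta\norm{g_z^\delta}^2$ itself tends to infinity at exterior points. By \eqref{eq:lower}, this would follow from sufficiently regular growth of $\QQ_t(z)$. We have also not treated different apertures for incidence and observation, for which the factorization is no longer symmetric.

\appendix

\section{Exterior Growth of the Reference Cost}\label{app:growth}

This appendix proves Lemma~\ref{lem:growth} by the far-field to near-field argument of Isakov \cite{Isakov92}. Choose $\rho$ with $\overline D\cup\KK\subset B_{\rho/2}$. For $z\in\KK$ and $t\le1$, let $v$ attain the minimum that defines $\QQ_t(z)$, and put
\begin{equation}\label{eq:w}
 w=\QQ_t(z)^{-1/2}\bigl(u[v]-\Phi_z\bigr).
\end{equation}
By \eqref{eq:trivial} and well-posedness,
\begin{equation}\label{eq:wbounds}
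 \norm w_{L^2(B_{4\rho}\setminus\overline D)}\le C,\qquad
 \norm{w^\infty}_{L^2(\Omega)}\le\sqrt t .
\end{equation}
If $\chi\in C_c^\infty(\mathbb R^d\setminus\overline D)$ equals one near $z$, then
\begin{equation}\label{eq:flux}
 \QQ_t(z)^{-1/2}=\Bigl|\int w\,(\Delta+k^2)(\chi e^{ikx_1})\,dx\Bigr|,
\end{equation}
and the integrand vanishes outside the support of $\nabla\chi$.

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Green's representation on $\partial B_\rho$ extends $w^\infty$ holomorphically to a complex neighborhood of the sphere, with a uniform bound. For such functions, smallness propagates from an open set with a H\"older exponent \cite{Vessella99}. Hence $\norm{w^\infty}_{L^2(\mathbb S^{d-1})}\le Ct^\vartheta$ for some $\vartheta>0$.

Expand $w$ in spherical harmonics for $|x|\ge\rho$, and let $h_j(k|x|)$ be the outgoing radial factors. Large-order asymptotics \cite[Section~10.19]{DLMF} give
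\[
 |h_j(kr)|\le C(Cj)^j,\qquad |h_j(kr)|\le C(\rho/r)^j|h_j(k\rho)|,
 \qquad\rho\le r\le3\rho .
\]
Estimate the orders $j\le N$ by the far field and the others by the trace on $\partial B_\rho$. With $N=\lfloor\vartheta\ell_t/2\rfloor$, this yields
\[
 \norm w_{L^2(B_{3\rho}\setminus B_{2\rho})}\le C(CN)^Nt^\vartheta+C2^{-N}\le Ce^{-c\ell_t}.
\]

Cover $\KK$ by finitely many balls $B_\eps(z_0)$ with $B_{4\eps}(z_0)\subset B_\rho\setminus\overline D$. For $z\in B_\eps(z_0)$, the function $w$ solves the Helmholtz equation in the connected open set $B_{4\rho}\setminus(\overline D\cup\overline{B_\eps(z_0)})$. By the three-balls inequality \cite{ARRV09}, smallness propagates with a H\"older exponent to each compact subset of this set. So the $L^2$ norm of $w$ on the shell $2\eps\le|x-z_0|\le3\eps$ is at most $Ce^{-c'\ell_t}$. Now use \eqref{eq:flux} with $\nabla\chi$ supported in that shell.
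\end{proof}

\section{Sharp Planar Asymptotics}\label{app:plane}

This appendix proves Proposition~\ref{prop:plane}. As in \cite[Appendix~C]{ZZ26}, regularization is compared with slightly smaller and larger angular orders. The Vekua constructions of \cite{ZZ26,PL26} need a connected analytic boundary, so we use a weighted maximum principle instead. Section~\ref{app:interp} treats the aperture, and Section~\ref{app:circles} compares fields on two large circles. Section~\ref{app:carleman} links these circles to the scatterer, and Section~\ref{app:final} combines the estimates.

Identify $\mathbb R^2$ with $\mathbb C$ and $\mathbb S^1$ with $\{|\xi|=1\}$. Fix a compact set $\KK\subset\mathbb C\setminus\overline D$. For a large integer $n$, put
\begin{gather*}
 R=n^{1/3},\qquad m=n^{3/4},\qquad\eta=n^{-2},\\
 \mathcal U=\{0<\operatorname{dist}(x,D)<\eta\},\qquad
 \mathcal A=\{2R\le|x|\le2R+\eta\}.
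\end{gather*}
We write $a\lesssim b$ if $a\le\exp(Cn^{2/3}\log n)\,b$. A factor $2^{-m}$ outweighs any such loss.

The components of $\overline D$ are nondegenerate continua, so Beurling's estimate shows that $\gr$ is H\"older continuous with exponent $1/2$. Thus $n\gr$ is bounded on $\mathcal U$ and varies by $O(1)$ on disks of radius $\eta$.

\subsection{Interpolation on the aperture}\label{app:interp}

For $\rho>0$ and a Laurent series $a=\sum_ja_j\xi^j$, define
\[
 \beta_j(\rho)=|j|!\Bigl(\frac2{k\rho}\Bigr)^{|j|},\qquad
 \norm a_\rho=\sum_{j\in\mathbb Z}|a_j|\beta_j(\rho).
\]
Note that $c_\Omega^{-2n}\beta_n(\rho)=b_n(c_D/\rho)^n$.

Let $\xi_0,\dots,\xi_{2n}$ be Fekete points of $\overline\Omega$, and put $\omega(\xi)=\prod_l(\xi-\xi_l)$. The Fekete--Szeg\H{o} theory \cite[Section~5.5]{Ransford95} gives
\begin{equation}\label{eq:fekete}
 \sup_\Omega|\omega|\le e^{o(n)}c_\Omega^{2n},\qquad
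 |\omega'(\xi_l)|=\sup_{\xi\in\Omega}\Bigl|\frac{\omega(\xi)}{\xi-\xi_l}\Bigr|\ge c_\Omega^{2n}.
\end{equation}
The equality is the extremal property of Fekete points. The last inequality holds for every monic polynomial of degree $2n$. Let $\Pi$ denote interpolation at these points from $\operatorname{span}\{\xi^j:|j|\le n\}$, and put $r_j=\xi^j-\Pi\xi^j$.

\begin{lemma}[Interpolation estimates]\label{lem:interp}
For $R\le\rho\le3R$ and $|j|>n$,
\begin{gather*}
 \norm{r_j}_\rho\lesssim\beta_j(\rho),\qquad
 \sup_\Omega|r_j|\le e^{o(n)}b_n^{-1}(\rho/c_D)^n\beta_j(\rho),\\
 \norm{\Pi a}_\rho\lesssim b_n(c_D/\rho)^n\sup_\Omega|a| .
\end{gather*}
The estimates are uniform in $j$ and $\rho$.
\end{lemma}

\begin{proof}
\emph{A coefficient bound.} Suppose that $p=\sum_{|l|\le M}p_l\xi^l$ satisfies
\begin{equation}\label{eq:circle}
 |p(\xi)|\le s^Me^{C_0M/s}\qquad\text{for }|\xi|=s^{\pm1},\ s\ge2 .
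\end{equation}
Letting $s\to\infty$ gives $|p_{\pm M}|\le1$. For $|l|=M-i$ with $i\ge1$, Cauchy's estimate with $s=2M/i$ gives $|p_l|\le(2Me^{C_0/2}/i)^i$. Since $\binom Mi\ge(M/i)^i$,
\[
 \frac{\beta_{M-i}(\rho)}{\beta_M(\rho)}\le\frac1{i!}\Bigl(\frac{k\rho\,i}{2M}\Bigr)^i .
\]
Summing over $i$ yields
\begin{equation}\label{eq:coef}
 \norm p_\rho\le2\exp(k\rho e^{C_0/2})\,\beta_M(\rho).
\end{equation}

\emph{The remainders.} Since $r_{-j}=\overline{r_j}$ on the unit circle, we may take $j=n+i$ with $i\ge1$. The divided difference formula gives
\[
 r_j(\xi)=\xi^{-n}\omega(\xi)\,\mathsf h_{i-1}(\xi,\xi_0,\dots,\xi_{2n}),
\]
where $\mathsf h_{i-1}$ is the complete homogeneous symmetric polynomial of degree $i-1$. For $|\xi|=s^{\pm1}$ with $s\ge2$,
\[
 |\xi^{-n}\omega(\xi)|\le s^{n+1}(1+1/s)^{2n+1},\qquad
 |\mathsf h_{i-1}|\le s^{i-1}(1-1/s)^{-(2n+1)} .
\]
So $r_j$ satisfies \eqref{eq:circle} with $M=j$ and an absolute constant $C_0$. This proves the first estimate. On the unit circle,
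\[
 |\mathsf h_{i-1}|\le\binom{2n+i}{i-1}\le\frac{2^i(n+i)!}{n!\,(i-1)!}
 =\frac{(k\rho)^i}{(i-1)!}\,\frac{\beta_j(\rho)}{\beta_n(\rho)}
 \le k\rho e^{k\rho}\,\frac{\beta_j(\rho)}{\beta_n(\rho)} .
\]
Together with \eqref{eq:fekete}, this proves the second estimate.

\emph{The interpolant.} We have
\[
 \Pi a=\sum_{l=0}^{2n}\frac{a(\xi_l)\xi_l^n}{\omega'(\xi_l)}\,
 \frac{\xi^{-n}\omega(\xi)}{\xi-\xi_l}.
\]
The last factor satisfies \eqref{eq:circle} with $M=n$. The third estimate follows from \eqref{eq:fekete} and \eqref{eq:coef}.
\end{proof}

\subsection{Two-circle inequalities}\label{app:circles}

\begin{lemma}\label{lem:circles}
Let $f\in Y$, and let $w$ be a radiating solution in $|x|>R/2$. Then
\begin{align}
 \sup_{\mathcal A}|v_f|&\lesssim2^n\sup_{B_R}|v_f|
 +e^{o(n)}b_n^{-1}(2R/c_D)^n\norm f,\label{eq:V}\\
 \sup_{\mathcal A}|w|&\lesssim2^{-n}\sup_{\partial B_R}|w|
 +b_n(2R/c_D)^{-n}\sup_\Omega|w^\infty|.\label{eq:W}
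\end{align}
\end{lemma}

\begin{proof}
\emph{Herglotz waves.} With $\mu_j=\int_\Omega f\xi^j\,ds$, the Jacobi--Anger expansion reads
\[
 v_f(x)=\sum_ji^{|j|}\mu_jJ_{|j|}(k|x|)e^{-ij\arg x}.
\]
We always have $|J_{|j|}(kr)|\le1/\beta_j(r)$. If $k^2r^2\le|j|+1$, the power series also gives $J_{|j|}(kr)\ge1/(2\beta_j(r))$. Take Fourier coefficients on the circle $r=R$ if $|j|\ge k^2R^2$, and on $r=1/k$ otherwise. Since $(kR)^{k^2R^2}\lesssim1$, we obtain $|\mu_j|\lesssim\beta_j(R)\sup_{B_R}|v_f|$.

Let $\rho=2R+2\eta$. For $|j|\le n$ we have $\beta_j(R)\le C2^n\beta_j(\rho)$. Hence every Laurent polynomial $p$ of degree at most $n$ satisfies
\[
 \Bigl|\int_\Omega fp\,ds\Bigr|\lesssim2^n\norm p_\rho\sup_{B_R}|v_f| .
\]
For $|j|>n$, write $\xi^j=\Pi\xi^j+r_j$. Lemma~\ref{lem:interp} gives $\norm{\Pi\xi^j}_\rho\lesssim\beta_j(\rho)$ and bounds $r_j$ on $\Omega$. Thus, for all $j$, the quotient $|\mu_j|/\beta_j(\rho)$ is $\lesssim$ the right-hand side of \eqref{eq:V}. Since $\sum_j(|x|/\rho)^{|j|}\lesssim1$ on $\mathcal A$, \eqref{eq:V} follows.

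\emph{Radiating waves.} If $a=w^\infty=\sum_ja_j\xi^j$, then
\[
 w(x)=\frac i4\sum_ji^{|j|}a_jH^{(1)}_{|j|}(k|x|)e^{ij\arg x}.
\]
By Nicholson's formula \cite[Eq.~10.9.30]{DLMF}, $|H_j^{(1)}(y)|$ increases with $j\ge0$. The three-term recurrence therefore gives
\[
 \max\{1,2j/y-1\}\le|H^{(1)}_{j+1}(y)/H^{(1)}_j(y)|\le2j/y+1,\qquad j\ge1 .
\]
For $y\ge2$, this ratio equals $2(j+1)y^{-1}e^{O(y/j)}$, and the moduli of orders $0$ and $1$ are comparable to $y^{-1/2}$. Multiplying the ratios gives
\begin{equation}\label{eq:hankel}
 (2+j)^{-Cr}\le|H^{(1)}_j(kr)|/\beta_j(r)\le(2+j)^{Cr},\qquad j\ge0,\ kr\ge2 .
\end{equation}
A change of radius by $\eta$ absorbs these factors, because
$\sum_{j\ge0}(2+j)^{CR}(1+\eta/(2R))^{-j}\le e^{C'R\log n}$. Hence
\[
 \norm a_{R+\eta}\lesssim\sup_{\partial B_R}|w|,\qquad
 \sup_{\mathcal A}|w|\lesssim\norm a_{2R-\eta}.
\]
Now $a=\Pi a+\sum_{|j|>n}a_jr_j$, and $\beta_j(2R-\eta)\le C2^{-n}\beta_j(R+\eta)$ for $|j|>n$. Lemma~\ref{lem:interp} with $\rho=2R-\eta$ gives \eqref{eq:W}.
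\end{proof}

\subsection{A weighted maximum principle}\label{app:carleman}

Fix a point $z_*\in D$.

\begin{lemma}\label{lem:carleman}
Let $z\in\KK\cup\{z_*\}$, and let $\sigma$ be real with $|\sigma|\le2n$. Suppose that $u$ is the sum of a solution of the Helmholtz equation in $\mathbb C\setminus\overline D$ and a multiple of $\Phi_z$. Then
\[
 \bigl\|(x-z)e^{\sigma\gr}u\bigr\|_{L^2(B_{2R}\setminus\overline D)}
 \lesssim\norm u_{L^2(\mathcal U)}+(2R/c_D)^\sigma\sup_{\mathcal A}|u| .
\]
\end{lemma}

\begin{proof}
Put $\psi=2\sigma\gr+k^2|x|^2/2$ and $\norm U_\psi^2=\int|U|^2e^\psi$. Outside $\overline D$ we have $\partial\overline\partial\psi=k^2/2$. For $U\in H^1$ with compact support in $\mathbb C\setminus\overline D$, integration by parts gives the Carleman--H\"ormander identity \cite{Hormander65}
\[
 \norm{\partial U}_\psi^2=\norm{e^{-\psi}\overline\partial(e^\psi U)}_\psi^2
 +\int\partial\overline\partial\psi\,|U|^2e^\psi
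 \ge\frac{k^2}2\norm U_\psi^2 .
\]
By conjugation, the same lower bound holds for $\overline\partial U$.

Choose $\chi\in C_c^\infty(B_{2R+\eta}\setminus\overline D)$ equal to one on $B_{2R}\setminus(\overline D\cup\mathcal U)$. We take $\nabla\chi$ supported in the middle thirds of $\mathcal U$ and $\mathcal A$, with $|\nabla^l\chi|\le C\eta^{-l}$ for $l\le2$. Put
\[
 W=\chi u,\qquad U_1=\overline{(x-z)}\,W,\qquad U_2=(x-z)\,\partial W .
\]
The factor $x-z$ annihilates the point mass in $\Delta W$. So $U_1,U_2\in H^1$, with $|\partial U_1|=|U_2|$ and $4\overline\partial U_2=(x-z)\Delta W$. Applying the lower bound twice gives
$\norm{(x-z)\Delta W}_\psi\ge2k^2\norm{(x-z)W}_\psi$. Therefore
\[
 k^2\norm{(x-z)W}_\psi\le\norm{(x-z)(\Delta+k^2)W}_\psi
 =\norm{(x-z)(2\nabla\chi\cdot\nabla u+u\Delta\chi)}_\psi .
\]
Caccioppoli's inequality in $\mathcal U$ and $\mathcal A$ bounds $\nabla u$ by $u$, at the cost of a power of $n$. On $\mathcal U$ we have $\sigma\gr=O(1)$. On $\mathcal A$, \eqref{eq:green} gives $\sigma\gr=\sigma\log(2R/c_D)+O(n^{2/3})$. Finally, $1\le e^{k^2|x|^2/2}\lesssim1$ on $B_{3R}$. This proves the estimate where $\chi=1$, and on $\mathcal U$ it is immediate.
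\end{proof}

\subsection{Proof of Proposition~\ref{prop:plane}}\label{app:final}

We use two classical inequalities for polynomials $p$ of degree $N$. The first is Markov's inequality $\sup_D|\nabla p|\le CN^2\sup_D|p|$ in two real variables. It follows from the convex case \cite{Wilhelmsen74} and the interior cone condition. It implies that $\sup_D|p|\le CN^2\norm p_{L^2(D)}$. By Taylor's formula, it also implies that $|p|\le C\sup_D|p|$ within distance $O(N^{-2})$ of $D$. The second is Videnskii's analogue for trigonometric polynomials on an arc \cite[Section~5.1]{BE95}, which implies that $\sup_\Omega|p|\le CN\norm p_{L^2(\Omega)}$.

\begin{proof}
\emph{Step 1: growth of Herglotz waves.} Fix $\eps>0$. Let $v=v_f$, where $\norm{\HH f}\le1$ and $\norm f\le e^{-\eps n}b_n$. On a fixed disk containing $\overline D\cup\mathcal U$, the Taylor polynomial of $v$ of degree $2n$ differs from $v$ by at most $C^n\norm f/(2n)!\le1$. The polynomial inequalities therefore give $\norm v_{L^2(\mathcal U)}\le Cn^2$.

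Take $\sigma=-(n+m)$ and $S=(2R/c_D)^\sigma\sup_{\mathcal A}|v|$. Lemma~\ref{lem:carleman} with $z=z_*$, together with $\norm v_{L^2(D)}\le1$, gives $\norm{e^{\sigma\gr}v}_{L^2(B_{2R})}\lesssim1+S$. Interior estimates on disks of radius $\eta$ then yield
\begin{equation}\label{eq:pointwise}
 |v(x)|\lesssim e^{(n+m)\gr(x)}(1+S),\qquad|x|\le R .
\end{equation}
By \eqref{eq:green}, $\sup_{B_R}|v|\lesssim(R/c_D)^{n+m}(1+S)$. Inserting this in \eqref{eq:V} gives
\[
 S\lesssim2^{-m}(1+S)+e^{o(n)-\eps n}.
\]
Thus $S\le1$ for large $n$. By \eqref{eq:pointwise}, $\log|v(z)|\le n\gr(z)+O(n^{3/4})$ on $\KK$.

\emph{Step 2: the upper bound.} Given a small $t$, take $n=n_t+\lceil2\eps n_t/\log n_t\rceil$. Then $t^{-1/2}<b_{n_t+1}\le e^{-\eps n}b_n$. Since $\norm{G^*f}\ge c\norm{\HH f}$, the dual formula in \eqref{eq:var} gives
\[
 \QQ_t(z)\le C\sup\{|v_f(z)|^2:\norm{\HH f}\le1,\ \norm f\le t^{-1/2}\}.
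\]
Step~1 now shows that
\[
 \log\QQ_t(z)\le2n_t\gr(z)+C\eps\,n_t/\log n_t+O(n_t^{3/4}),\qquad z\in\KK,
\]
with $C$ independent of $\eps$. Since $\eps$ is arbitrary, this is the required upper bound.

\emph{Step 3: the lower bound.} Take $n=n_t$ and $z\in\KK$, and let $w$ be the field \eqref{eq:w}. By \eqref{eq:wbounds}, $\norm w_{L^2(\mathcal U)}\le C$ and $\norm{w^\infty}_{L^2(\Omega)}\le b_n^{-1}$. The field $w$ is bounded on a fixed large circle. By \eqref{eq:hankel}, the Fourier coefficients of $w^\infty$ are therefore at most $C^{|j|+1}/|j|!$. So truncating $w^\infty$ at order $2n$ causes a uniform error of at most $b_n^{-1}$. The trigonometric inequality gives $\sup_\Omega|w^\infty|\le Cnb_n^{-1}$.

Take $\sigma=n-m$ and $S=(2R/c_D)^\sigma\sup_{\mathcal A}|w|$. Lemma~\ref{lem:carleman} gives
\begin{equation}\label{eq:wweighted}
 \norm{(x-z)e^{\sigma\gr}w}_{L^2(B_{2R}\setminus\overline D)}\lesssim1+S .
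\end{equation}
By interior estimates, $\sup_{\partial B_R}|w|\lesssim(R/c_D)^{-\sigma}(1+S)$. Inserting this in \eqref{eq:W} yields
\[
 S\lesssim2^{-m}(1+S)+(2R/c_D)^{-m},
\]
so again $S\le1$ for large $n$. Finally, apply \eqref{eq:flux} with $\nabla\chi$ supported in $\eta/2\le|x-z|\le\eta$. Together with \eqref{eq:wweighted}, it gives $\QQ_t(z)^{-1/2}\lesssim e^{-\sigma\gr(z)}$. Hence
\[
 \log\QQ_t(z)\ge2n_t\gr(z)-O(n_t^{3/4})
\]
uniformly on $\KK$, which completes the proof.
\end{proof}

\end{document}
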